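\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\dmix}{dmix}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wtot}{w_{\mathrm{tot}}}

\begin{document}
\title{Comparing without octopi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon and Kozma compared the interchange process on a weighted graph
with that on the complete graph, in terms of the mixing time of one
particle. Their proof and its later simplifications rest on the octopus
inequality. We give a short proof from first principles, using a
two-colouring of the vertices and the inequality $1-x^{t}\le t(1-x)$.
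\end{abstract}

\maketitle

\section{Introduction}

Place a different marble on each vertex of a graph, and let every edge
swap its two marbles at the times of a Poisson process. The resulting
random walk on the symmetric group $S_{n}$ is the interchange process.
On the complete graph $K_{n}$ it can be analysed by representation theory,
so for other graphs one looks for an operator inequality relating the
generator to that of $K_{n}$. The classical method \cite{Q92,DSC93}
writes a transposition as a product along a path and applies the triangle
inequality. When the paths are trajectories of a random walk of $t$ steps,
this costs a factor of order $t^{2}$.

Alon and Kozma \cite{AK20} reduced the cost to $t$, up to a correction
$\delta$ involving return probabilities. They repeatedly double the number
of steps, and control each doubling by the octopus inequality of Caputo,
Liggett and Richthammer \cite{CLR10}. The doubling was streamlined by Hermon
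and Salez \cite{HS21} and by Hermon, Kozma and Salez
\cite[proposition 3]{HKS26}. Their argument, the simplest we know of, takes
only a few lines once the octopus inequality is granted, and does not
produce the correction $\delta$. The difficulty thus lies in the octopus
inequality itself. Its proofs go through a delicate reduction to
computations in $S_{4}$ and $S_{5}$ \cite{CLR10,C16}, or through the
branching rule and Pl\"ucker relations in the group algebra \cite{Z26}.

Here we prove the Alon--Kozma theorem, without $\delta$, using neither the
octopus inequality nor doubling. The proof quotes nothing beyond the
spectral theorem for matrices. The idea is to start from a transposition of
two nearby vertices and to stretch it by conjugation, dragging one end along
the random walk. The conjugating permutation is a coordinate of a reversible
Markov chain, so in $t$ steps it moves a function only $\sqrt{t}$ times as
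far as in one step. The one obstacle is that the walk may come back and
disturb the other end of the transposition. We prevent this by colouring the
vertices: the moving end travels on red vertices only, while the other end
waits on a blue one.

The ingredients are old. The $\sqrt{t}$ estimate is Ball's observation that
Hilbert space has Markov type 2 \cite{B92}. Conjugating a short cycle by a
random word is a familiar device in the study of Cayley graphs of $S_{n}$
\cite{BBS04,HSZ15}. The colouring comes from the classical fact that a
minimal spanning tree joins each point to a nearest neighbour. What is new,
as far as we know, is that together they can replace the octopus inequality.

\section{The main estimate}

Let $n\ge2$. Permutations are composed from right to left, and $(ij)$ is the
transposition of $i$ and $j$, or the identity if $i=j$. We take
$L^{2}(S_{n})$ with respect to the uniform probability measure, and set
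\[
(\nabla_{ij}f)(\tau)=f(\tau)-f((ij)\tau).
\]
This operator is self-adjoint and $\nabla_{ij}^{2}=2\nabla_{ij}$, so
$\nabla_{ij}\ge0$. A weight function $w$ is a family of numbers
$w_{ij}=w_{ji}\ge0$ indexed by distinct $i,j\in\{1,\dotsc,n\}$. In the
notation of \cite{AK20},
\[
\Delta_{w}=\sum_{i<j}w_{ij}\nabla_{ij},\quad
\Delta_{K_{n}}=\sum_{i<j}\nabla_{ij},\quad
w_{i}=\sum_{j\ne i}w_{ij},\quad
\wtot=\sum_{i}w_{i}.
\]
We assume that the pairs of positive weight form a connected graph.
(Otherwise the mixing time is infinite, and theorem \ref{thm:AK} says only
that $\Delta_{w}\ge0$.)

\begin{defn*}
The lazy walk of $w$ has transition probabilities $p(i,i)=\frac{1}{2}$ and
$p(i,j)=w_{ij}/(2w_{i})$ for $j\ne i$. It is reversible with respect to
$\pi(i)=w_{i}/\wtot$. We write $p_{t}$ for its $t$-step transition
probabilities, and define its mixing time by
\[
\dmix w=\min\{t:p_{t}(i,j)>\tfrac{3}{4}\pi(j)\text{ for all }i,j\}.
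\]
\end{defn*}

\begin{thm}
\label{thm:AK}Every weight function $w$ satisfies
\[
\Delta_{w}\ge\frac{1}{200\dmix w}\,\frac{\min_{i}w_{i}^{2}}{\wtot}\,
\Delta_{K_{n}}.
\]
\end{thm}

Theorems 1 and 2 of \cite{AK20} assert this inequality with $c\delta$ in
place of $\frac{1}{200}$, where $c>0$ is universal and
\[
\delta=\prod_{k=0}^{\lfloor\log_{2}\dmix w\rfloor}
\Big(1+\max_{i}p_{2^{k}}(i,i)\Big)^{-1}
\]
is either kept as it is or replaced by one of three lower bounds. Since
$\delta\le1$, theorem \ref{thm:AK} contains all these versions, and no
estimate of $\delta$ is needed. We will deduce it from a comparison which
holds at every time.

\begin{thm}
\label{thm:t}For every weight function $w$ and every integer $t\ge1$,
\[
\sum_{i<j}w_{i}p_{t}(i,j)\nabla_{ij}\le150\,t\,\Delta_{w}.
\]
\end{thm}

Before the proof, here are the two standard facts mentioned in the
introduction.

\begin{lem}[Ball \cite{B92}]
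\label{lem:ball}Let $Y_{0},Y_{1},\dotsc$ be a stationary reversible Markov
chain on a finite set, and let $F$ be a complex function on this set. Then
\[
\E|F(Y_{t})-F(Y_{0})|^{2}\le t\,\E|F(Y_{1})-F(Y_{0})|^{2}.
\]
\end{lem}

\begin{proof}
The transition operator $Q$ is self-adjoint on $L^{2}$ of the stationary
measure, and the left side equals $2\langle F,(1-Q^{t})F\rangle$. Each
eigenvalue $x$ of $Q$ lies in $[-1,1]$, so
$1-x^{t}=(1+x+\dotsb+x^{t-1})(1-x)\le t(1-x)$.
\end{proof}

\begin{lem}
\label{lem:colour}Let $d(i,j)=d(j,i)$ be real numbers and let
$r(i)=\min_{j\ne i}d(i,j)$. One can colour $\{1,\dotsc,n\}$ red and blue so
that for every $i$ there is a vertex $i^{*}$ of the opposite colour with
$d(i,i^{*})=r(i)$.
\end{lem}

\begin{proof}
Take a spanning tree of $K_{n}$ of minimal total $d$-length, and colour it so
that adjacent vertices differ. Given $i$, choose $j\ne i$ with
$d(i,j)=r(i)$, and let $i^{*}$ be the vertex following $i$ on the path in
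the tree from $i$ to $j$. Exchanging the edge $\{i,i^{*}\}$ for $\{i,j\}$
again gives a spanning tree, so $d(i,i^{*})\le d(i,j)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:t}]
Fix $f\in L^{2}(S_{n})$, and measure a permutation by how far it moves $f$:
\[
|\sigma|=\|f(\sigma\,\cdot)-f\|,\qquad d(i,j)=|(ij)|=\|\nabla_{ij}f\|.
\]
The norm is invariant under translations, so $|\sigma^{-1}|=|\sigma|$ and
$|\sigma\sigma'|\le|\sigma|+|\sigma'|$. Since $\sigma(ij)\sigma^{-1}$ is the
transposition of $\sigma(i)$ and $\sigma(j)$, we get
\begin{equation}
d(\sigma(i),\sigma(j))\le d(i,j)+2|\sigma|.\label{eq:conj}
\end{equation}
In particular $d(i,k)\le d(i,j)+2d(j,k)$ for all $i,j,k$. Indeed, this is
obvious if $i\in\{j,k\}$, and otherwise it is (\ref{eq:conj}) with
$\sigma=(jk)$.

Colour the vertices by lemma \ref{lem:colour}. Of the two vertices $i$ and
$i^{*}$, call the red one $a(i)$ and the blue one $b(i)$. Applying the last
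inequality to each argument of $d$ in turn gives
\begin{equation}
|d(i',j')-d(i,j)|\le2r(i)+2r(j)
\quad\text{for }i'\in\{i,i^{*}\},\ j'\in\{j,j^{*}\}.\label{eq:move}
\end{equation}
If $i\ne j$ then $r(i)$ and $r(j)$ are at most $d(i,j)$, and so
\begin{equation}
d(a(i),a(j))\le5d(i,j).\label{eq:red}
\end{equation}
This holds for $i=j$ too, as both sides vanish.

Now let $R_{0},R_{1},\dotsc$ be the lazy walk started from $\pi$, and follow
it on the red vertices by defining
\[
\sigma_{0}=1,\qquad
\sigma_{s}=\big(a(R_{s-1})\;a(R_{s})\big)\,\sigma_{s-1}.
\]
The permutation $\sigma_{t}$ carries $a(R_{0})$ to $a(R_{t})$. It moves only
red vertices, so it fixes $b(R_{0})$. Hence (\ref{eq:conj}) gives
$d(b(R_{0}),a(R_{t}))\le r(R_{0})+2|\sigma_{t}|$, and with (\ref{eq:move}),
\begin{equation}
d(R_{0},R_{t})\le2|\sigma_{t}|+3r(R_{0})+2r(R_{t}).\label{eq:key}
\end{equation}

We bound the terms on the right in terms of $D=\E\,d(R_{0},R_{1})^{2}$. The
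walk is stationary and leaves any vertex with probability $\frac{1}{2}$, so
\begin{equation}
\E\,r(R_{t})^{2}=\E\,r(R_{0})^{2}\le2D.\label{eq:r}
\end{equation}
For $\sigma_{t}$, let $\tau\in S_{n}$ be uniform and independent of the
walk. Then $Y_{s}=(R_{s},\sigma_{s}\tau)$ is a Markov chain, which goes from
$(i,\eta)$ to $(j,(a(i)\,a(j))\eta)$ with probability $p(i,j)$. A
transposition is its own inverse, so the opposite move has probability
$p(j,i)$. The chain is therefore reversible with respect to the product of
$\pi$ and the uniform measure, which is the law of $Y_{0}$. For
$F(i,\eta)=f(\eta)$, averaging over $\tau$ shows that
$\E|F(Y_{s})-F(Y_{0})|^{2}=\E|\sigma_{s}|^{2}$. By lemma \ref{lem:ball} and
(\ref{eq:red}),
\begin{equation}
\E|\sigma_{t}|^{2}\le t\,\E|\sigma_{1}|^{2}
=t\,\E\,d(a(R_{0}),a(R_{1}))^{2}\le25\,tD.\label{eq:sigma}
\end{equation}
Inserting (\ref{eq:r}) and (\ref{eq:sigma}) into (\ref{eq:key}) and using
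Minkowski's inequality,
\[
\E\,d(R_{0},R_{t})^{2}\le\big(10\sqrt{t}+5\sqrt{2}\big)^{2}D\le300\,tD.
\]
This is the theorem, because $d(i,j)^{2}=2\langle f,\nabla_{ij}f\rangle$ and
hence
\[
\E\,d(R_{0},R_{t})^{2}
=\frac{4}{\wtot}\sum_{i<j}w_{i}p_{t}(i,j)\langle f,\nabla_{ij}f\rangle,
\qquad D=\frac{2}{\wtot}\langle f,\Delta_{w}f\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:AK}]
Apply theorem \ref{thm:t} with $t=\dmix w\ge1$. Each $\nabla_{ij}$ is
nonnegative, and its coefficient $w_{i}p_{t}(i,j)$ is at least
$\frac{3}{4}w_{i}w_{j}/\wtot$.
\end{proof}

\section{Corollaries}

Nothing in this section is needed for the theorems above. The letters $c$
and $C$ denote positive universal constants, and $C(q)$ denotes constants
depending only on $q$.

\subsection{The mixing time and large cycles}

The interchange process of $w$ is the continuous time walk on $S_{n}$ with
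generator $-\Delta_{w}$, started at the identity. The two main applications
in \cite{AK20} now become independent of the octopus inequality.

\begin{cor}
Let $T=(\dmix w)\,\wtot/(n\min_{i}w_{i}^{2})$. The interchange process of
$w$ has total variation mixing time at most $CT\log n$. At any time
$t\ge CT$ it has a cycle longer than $n/2$ with probability at least $c$.
\end{cor}

\begin{proof}
By \cite[lemma 6 and theorem 11]{AK20}, an inequality
$\Delta_{w}\ge\alpha\Delta_{K_{n}}$ with $\alpha>0$ implies both statements
with $1/(\alpha n)$ in place of $T$. Theorem \ref{thm:AK} allows
$\alpha=1/(200nT)$.
\end{proof}

\subsection{A relation with the octopus inequality}

The price of our approach is the constant. When $t$ is a power of 2, the
doubling argument of \cite{HS21,HKS26} gives theorem \ref{thm:t} with
$\frac{1}{2}$ in place of $150$. We do not recover the octopus inequality,
nor results which need its exact constant, such as Aldous' spectral gap
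conjecture \cite{CLR10}.

On the other hand, the octopus inequality concerns quadratic forms, while
our argument relies on the exponent 2 only through lemma \ref{lem:ball}. It
therefore applies to other norms.

\begin{cor}
For $2\le q<\infty$, every weight function $w$ and every
$f:S_{n}\to\mathbb{R}$,
\[
\sum_{i<j}\frac{w_{i}w_{j}}{\wtot}\|\nabla_{ij}f\|_{q}^{q}
\le C(q)(\dmix w)^{q/2}\sum_{i<j}w_{ij}\|\nabla_{ij}f\|_{q}^{q}.
\]
\end{cor}

\begin{proof}
Naor, Peres, Schramm and Sheffield \cite[\S4]{NPSS06} showed that in the
setting of lemma \ref{lem:ball}, for real $F$,
\[
\E|F(Y_{t})-F(Y_{0})|^{q}\le C(q)\,t^{q/2}\,\E|F(Y_{1})-F(Y_{0})|^{q}.
\]
Repeat the proof of theorem \ref{thm:t} with
$|\sigma|=\|f(\sigma\,\cdot)-f\|_{q}$ and $D=\E\,d(R_{0},R_{1})^{q}$.
Inequalities (\ref{eq:conj})--(\ref{eq:key}) are unchanged, while
(\ref{eq:r}) and (\ref{eq:sigma}) become
$\E\,r(R_{t})^{q}=\E\,r(R_{0})^{q}\le2D$ and
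$\E|\sigma_{t}|^{q}\le C(q)t^{q/2}D$. Thus
$\E\,d(R_{0},R_{t})^{q}\le C(q)t^{q/2}D$. Now take $t=\dmix w$ and use
$p_{t}(i,j)\ge\frac{3}{4}\pi(j)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK20}
G.~Alon and G.~Kozma, \emph{Comparing with octopi}.
Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 2672--2685.
arXiv:1811.10537.

\bibitem{BBS04}
L.~Babai, R.~Beals and \'A.~Seress,
\emph{On the diameter of the symmetric group: polynomial bounds}.
Proc. 15th ACM--SIAM Symposium on Discrete Algorithms (2004), 1108--1112.

\bibitem{B92}
K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}.
Geom. Funct. Anal. 2 (1992), 137--172.

\bibitem{CLR10}
P.~Caputo, T.~M.~Liggett and T.~Richthammer,
\emph{Proof of Aldous' spectral gap conjecture}.
J. Amer. Math. Soc. 23 (2010), 831--851.

\bibitem{C16}
F.~Cesi, \emph{A few remarks on the octopus inequality and Aldous' spectral
gap conjecture}. Comm. Algebra 44 (2016), 279--302.

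\bibitem{DSC93}
P.~Diaconis and L.~Saloff-Coste,
\emph{Comparison techniques for random walk on finite groups}.
Ann. Probab. 21 (1993), 2131--2156.

\bibitem{HSZ15}
H.~A.~Helfgott, \'A.~Seress and A.~Zuk,
\emph{Random generators of the symmetric group: diameter, mixing time and
spectral gap}. J. Algebra 421 (2015), 349--368.

\bibitem{HKS26}
J.~Hermon, G.~Kozma and J.~Salez,
\emph{Universality of cutoff for the exclusion process}.
Preprint (2026), arXiv:2609.31187.

\bibitem{HS21}
J.~Hermon and J.~Salez,
\emph{The interchange process on high-dimensional products}.
Ann. Appl. Probab. 31 (2021), 84--98. arXiv:1905.02146.

\bibitem{NPSS06}
A.~Naor, Y.~Peres, O.~Schramm and S.~Sheffield,
\emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric
spaces}. Duke Math. J. 134 (2006), 165--197.

\bibitem{Q92}
J.~Quastel, \emph{Diffusion of color in the simple exclusion process}.
Comm. Pure Appl. Math. 45 (1992), 623--679.

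\bibitem{Z26}
H.~Zhu, \emph{Universal Pl\"ucker positivity and the Octopus inequality}.
Preprint (2026), arXiv:2609.03746.

\end{thebibliography}

\end{document}
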